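\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}

\begin{document}

\title[An exact bound for the orders of composition factors]{An exact bound for the orders of composition factors in completely reducible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

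\begin{abstract}
Let $q$ be a power of a prime $p$. For a finite group $H$, let $p^{c_p(H)}$ be the $p$-part of the product of the orders of those composition factors of $H$ which are not of Lie type in characteristic $p$. We determine, for all $n$ and $q$, the maximum of $c_p(H)$ over the completely reducible subgroups $H$ of $\GL_n(q)$. It follows that the best constant in a bound of Mar\'oti and Skresanov is $2$. We apply this to orbital graphs of affine primitive groups.
\end{abstract}

\maketitle

\section{Introduction}

Complete reducibility places strong restrictions on the composition factors of a finite linear group. Glasby, Praeger, Rosa and Verret~\cite{GPRV} bounded the number of these factors, and Guralnick, Mar\'oti and Pyber~\cite{GMP} bounded the product of the orders of the abelian ones.

At the defining characteristic there are bounds which do not grow with the field. Let $q$ be a power of a prime $p$, and let $H\le\GL_n(q)$ be completely reducible with $r$ irreducible summands. Giudici, Glasby, Li and Verret~\cite{GGLV} showed that $H$ has at most $(\epsilon n-r)/(p-1)$ composition factors of order $p$, where $\epsilon$ is $1$, $4/3$ or $p/(p-1)$, depending on $q$. Their bound is attained infinitely often for every $q$.

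Mar\'oti and Skresanov~\cite{MSk} took nonabelian factors into account as well. Write $v_p(N)$ for the exponent of $p$ in a positive integer $N$. Let $\Lie(p)$ be the class of groups isomorphic to a finite simple group of Lie type in characteristic $p$. We put $\Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ in $\Lie(2)$, and ${}^2G_2(3)'$ in $\Lie(3)$; the opposite convention is dealt with in Remark~\ref{convention}. For a finite group $G$, define $c_p(G)$ to be the sum of $v_p(|S|)$ over the composition factors $S\notin\Lie(p)$ of $G$, counted with multiplicity. The main theorem of~\cite{MSk} states that
\begin{equation}\label{old}
c_p(H)\le C\cdot\frac{n-r}{p-1}
\end{equation}
for some universal constant $C$. No value of $C$ is given there, and we know of none in the later literature.

In this paper we find the maximum of $c_p(H)$ in every dimension and over every finite field. Let $\B_q$ be the set of pairs $(d,a)$ in Table~\ref{blocks}, and put
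\[
M_q(n)=\max\Bigl\{\sum_{(d,a)\in\B_q}\bigl(a\,m_d+v_p(m_d!)\bigr)\;:\;m_d\in\mathbb{Z}_{\ge0},\ \sum_{(d,a)\in\B_q}d\,m_d\le n\Bigr\}.
\]

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{2.6cm}|p{3.3cm}|c|c}
Field & Pairs in $\B_q$ & Groups & $\varepsilon_q$ & $C_q$\\ \hline
$p=2$, $q$ a nonsquare & $(2,1)$, $(8,8)$,\newline $(10,10)$, $(14,15)$ & $\Sym(3)$, $\Sym(10)$,\newline $\Sym(12)$, $\Sym(16)$ & $8/7$ & $15/13$\\
$p=2$, $q$ a square & $(2,1)$, $(3,3)$,\newline $(6,8)$ & $\Sym(3)$, $\mathrm{SU}_3(2)$,\newline $3_1.U_4(3).2_2$ & $3/2$ & $8/5$\\
$p=3$ & $(2,1)$ & $\mathrm{SL}_2(3)$ & $3/2$ & $2$\\
$p=5$, $q$ a nonsquare & $(4,1)$, $(6,2)$ & $2^{1+4}_-{:}5$, $2.J_2$ & $3/2$ & $8/5$\\
$p=5$, $q$ a square & $(3,1)$ & $3.\Alt(7)$ & $5/3$ & $2$\\
$p=7$ & $(4,1)$ & $2.\Alt(7)$ & $7/4$ & $2$\\
$p=11$ & $(7,1)$ & $J_1$ & $11/7$ & $5/3$\\
$p\ge13$ & $(p-2,1)$ & $\Alt(p)$ & $\frac{p}{p-2}$ & $\frac{p-1}{p-3}$
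\end{tabular}
\medskip
\caption{The pairs $(d,a)$, irreducible groups $X\le\GL_d(q)$ with $c_p(X)=a$, and the optimal constants}\label{blocks}
\end{table}

\begin{theorem}\label{main}
Let $q$ be a power of a prime $p$ and let $n\ge1$. Every completely reducible subgroup $H$ of $\GL_n(q)$ satisfies
\[
c_p(H)\le M_q(n).
\]
For all $n$ and $q$, equality holds for some such $H$.
\end{theorem}

If $p$ is odd and $q$ is not an odd power of $5$, then $\B_q$ consists of a single pair $(d,1)$, and the maximum is
\[
M_q(n)=\Bigl\lfloor\frac{n}{d}\Bigr\rfloor+\Bigl\lfloor\frac{n}{dp}\Bigr\rfloor+\Bigl\lfloor\frac{n}{dp^2}\Bigr\rfloor+\cdots.
\]
With $d=p-1$, this expression is Minkowski's bound for $v_p(|G|)$, where $G$ is a finite subgroup of $\GL_n(\mathbb{Q})$; see~\cite{Serre}. Our extremal groups have no composition factor in $\Lie(p)$. So $p^{M_q(n)}$ is also the largest order of a Sylow $p$-subgroup in a completely reducible subgroup of $\GL_n(q)$ without such factors.

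Theorem~\ref{main} yields the best linear bounds, both in the form used in~\cite{GGLV} and in the form~\eqref{old}.

\begin{corollary}\label{linear}
Let $H\le\GL_n(q)$ be completely reducible with $r$ irreducible summands, and let $\varepsilon_q$ and $C_q$ be as in Table~\ref{blocks}. Then
\[
c_p(H)\le\frac{\varepsilon_q n-r}{p-1}\qquad\text{and}\qquad c_p(H)\le C_q\cdot\frac{n-r}{p-1}.
\]
For all $q$ and $r$, the first bound is attained for infinitely many $n$, and the second for some $n>r$. In particular, the least constant $C$ for which \eqref{old} holds is $2$.
\end{corollary}

Two other results are close to ours. Blau and Zhang~\cite{BZ} classified the linear groups of degree less than $p$. Their work accounts for the entries $d=3,4,7,p-2$ in the rows with $p\ge5$, and we use it below. Collins~\cite{Collins} found the optimal modular analogues of Jordan's theorem. He bounds the full index of a suitable normal subgroup rather than its $p$-part, and several groups of Table~\ref{blocks} occur among his exceptions. Like~\cite{MSk} and~\cite{Collins}, we rely on the classification of finite simple groups.

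We end with an application. Given a permutation group $G$ on a set $\Omega$, each orbit of $G$ on pairs of distinct points is the arc set of a graph on $\Omega$, called a nondiagonal orbital graph. For affine primitive groups, the diameter of these graphs was bounded in~\cite[Corollary~1.2]{MSk} with an unspecified constant. We make this bound explicit.

\begin{corollary}\label{diam}
Let $G$ be an affine primitive permutation group of degree $p^n$, with $p$ prime, and let $H$ be a point stabilizer. If $c_p(H)\ge1$, then every nondiagonal orbital graph of $G$ has diameter at most
\[
C_p\cdot\frac{n(n-1)}{c_p(H)}\le\frac{2n(n-1)}{c_p(H)}.
\]
\end{corollary}

\section{Bounds on the $p$-parts of the orders of almost simple groups}

The goal of this section is Proposition~\ref{simple}, which is Theorem~\ref{main} for groups with an absolutely irreducible quasisimple normal subgroup. We first collect some properties of $M_q$. Throughout, $q$ is a power of $p$, and
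\[
\delta=\max\{2,\,p-1\}.
\]

\begin{lemma}\label{M}
The following hold for all positive integers $m,n,t,e$.
\begin{enumerate}[\normalfont(a)]
\item $M_q(m)+M_q(n)\le M_q(m+n)$. In particular, $M_q$ is nondecreasing.
\item If $n\ge\delta t$, then $M_q(n)\ge t+v_p(t!)$.
\item $tM_q(n)+v_p(t!)\le M_q(tn)$.
\item $M_p(n)\le M_q(n)$.
\item $M_{q^e}(n)+v_p(e)\le M_q(en)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $x!\,y!$ divides $(x+y)!$. Part (b) holds because $\B_q$ contains a pair $(d,1)$ with $d\le\delta$.

For (c), suppose that $M_q(n)>0$. Take an optimal tuple $(m_d)$ for $n$ and consider the tuple $(tm_d)$. Some $m_d$ is positive, and for this entry $(m_d!)^t\,t!$ divides $(tm_d)!$. For the other entries $(m_d!)^t$ divides $(tm_d)!$, and (c) follows. If $M_q(n)=0$, put $u=\lfloor t/p\rfloor$. Then $v_p(t!)=u+v_p(u!)\le M_q(t)$ by (b), as $\delta\le p$.

Parts (a) and (c) give a comparison principle. Let $q'$ be a power of $p$, let $\lambda\ge1$ and $\eta\ge0$ be integers, and suppose that $a+\eta\le M_{q'}(\lambda d)$ for all $(d,a)\in\B_q$. Then $(a+\eta)m+v_p(m!)\le M_{q'}(\lambda dm)$ for all $m\ge1$, and so
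\begin{equation}\label{compare}
M_q(n)+\eta\le M_{q'}(\lambda n)\qquad\text{whenever }M_q(n)>0.
\end{equation}

In (d) we need only consider $q=4$ and $q=25$. The values $M_4(d)$ for $d=2,8,10,14$ are at least $1,9,11,17$. Also $M_{25}(4)=1$ and $M_{25}(6)=2$. So \eqref{compare} applies with $\lambda=1$ and $\eta=0$.

If $\B_{q^e}=\B_q$, then (e) follows from (c). Otherwise $p\in\{2,5\}$, $\B_q=\B_p$, $\B_{q^e}=\B_{p^2}$, and $e$ is even. We claim that
\[
M_{p^2}(n)+v_p(2)\le M_p(2n).
\]
This is clear if $M_{p^2}(n)=0$. In the other case it follows from \eqref{compare} with $\lambda=2$ and $\eta=v_p(2)$, since $M_2(4)\ge2$, $M_2(6)\ge4$, $M_2(12)\ge9$ and $M_5(6)\ge1$. By the claim and (c),
\[
M_{q^e}(n)+v_p(e)\le M_p(2n)+v_p(e/2)\le M_p(en).\qedhere
\]
\end{proof}

The definition of $M_q$ gives the following lower bounds, which we use without comment.
\begin{equation}\label{values}
\begin{array}{c|ccccccc}
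n&2&4&6&8&10&12&14\\ \hline
M_2(n)\ge&1&3&4&8&10&11&15\\
M_3(n)\ge&1&2&4&5&6&8&9
\end{array}
\end{equation}
We also have $M_4(3)\ge3$, $M_4(6)\ge8$ and $M_5(6)\ge2$. Every even $n\ge14$ is a sum of terms from $\{8,10,14\}$, so
\begin{equation}\label{even}
M_2(n)\ge n\qquad\text{for all even }n\ge14.
\end{equation}

The next lemma will take care of normalizers of groups of symplectic type. The order computation in it is the one used in~\cite{GGLV}.

\begin{lemma}\label{symplectic}
If $\ell$ is a prime dividing $q-1$ and $m\ge1$, then $v_p(|\Sp_{2m}(\ell)|)\le M_q(\ell^m)$.
\end{lemma}

\begin{proof}
Let $j$ be the order of $\ell^2$ modulo $p$, and put $e=v_p(\ell^{2j}-1)$ and $t=\lfloor m/j\rfloor$. We have $v_p(\ell^{2ji}-1)=e+v_p(i)$ for all $i\ge1$. This includes $p=2$, since then $\ell^2\equiv1\pmod 8$. Hence
\[
v_p(|\Sp_{2m}(\ell)|)=te+v_p(t!).
\]
We may assume that $t\ge1$. As $t\ell^j\le\ell^m$, Lemma~\ref{M}(c) reduces the claim to $e\le M_q(\ell^j)$.

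If $p$ is odd, then $p^e$ divides $\ell^j-1$ or $\ell^j+1$. Thus $\ell^j\ge p^e-1\ge\delta e$, and Lemma~\ref{M}(b) applies. Let $p=2$, so that $j=1$. If $\ell=3$, then $q$ is a square and $e=3\le M_q(3)$. If $\ell=5$ or $7$, then $e=3$ or $4$ respectively, and we use \eqref{values}. If $\ell\ge11$, then $e\le1+\log_2(\ell+1)\le(\ell-1)/2\le M_q(\ell)$.
\end{proof}

For the rest of the section, $G\le\GL_n(q)$ has an absolutely irreducible quasisimple normal subgroup $L$. Put $S=L/Z(L)$ and $c=c_p(G)$. The centralizer $C_G(L)$ consists of scalars, so its order divides $q-1$. Therefore $A=G/C_G(L)$ is almost simple with socle $S$, and
\[
c=c_p(A)\le v_p(|\Aut(S)|).
\]
Moreover $n\ge2$, the group $Z(L)$ is cyclic of order dividing $q-1$, and $A$ centralizes $Z(L)$ and fixes the isomorphism type of the $L$-module $\F_q^n$.

We name simple groups as in~\cite{KL}. Orders, Schur multipliers and automorphisms of individual groups are taken from~\cite{Atlas}, and their modular representations from~\cite{ABC,HM,Jansen}.

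Suppose that $S$ is of Lie type and is not one of the four derived groups named in the introduction. Let $s=\ell^f$, with $\ell$ prime, be the field parameter in the name of $S$, as in $U_m(s)$ or $\mathrm{Sz}(s)$. Let $k$ be the rank and $W$ the Weyl group of the ambient algebraic group. By~\cite[Theorem~2.5.12]{GLS},
\begin{equation}\label{aut}
|\Aut(S)|=|\Inndiag(S)|\cdot f\cdot g,\qquad\text{where $g$ divides $6$}.
\end{equation}
Every prime divisor of $|\Inndiag(S):S|$ divides $|S|$ and differs from $\ell$.

We begin with the defining characteristic. Steinberg's theorem is used in the same way in~\cite[Section~4]{Collins}.

\begin{lemma}\label{defining}
If $S\in\Lie(p)$, then $c\le M_q(n)$.
\end{lemma}

\begin{proof}
Here $c\le v_p(|A:S|)$. If $S$ is $G_2(2)'$ or ${}^2F_4(2)'$ with $p=2$, or ${}^2G_2(3)'$ with $p=3$, then $c\le1\le M_q(2)$. If $S=\Sp_4(2)'$ and $p=2$, then $c\le2$. In that case either $n\ge4$, or $n=3$, $L=3.\Alt(6)$ and $q$ is a square. Either way $M_q(n)\ge3$.

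In the remaining cases $L$ is a quotient of the simply connected group over $\F_s$, where $s=p^f$, because $Z(L)$ is a $p'$-group. By Steinberg's tensor product theorem~\cite[Theorem~13.3]{Steinberg}, the given module can be written over $\overline{\F}_p$ uniquely as
\[
\bigotimes_{i=0}^{f-1}V_i^{(p^i)},
\]
with each $V_i$ taken from a fixed set of basic modules. Let $I\subseteq\mathbb{Z}/f\mathbb{Z}$ be the nonempty set of indices $i$ for which $V_i$ is nontrivial.

Let $\Aut_1(S)$ be generated by the inner, diagonal and field automorphisms, together with the graph automorphisms if the diagram is simply laced. It has index $2$ in $\Aut(S)$ for $B_2(2^f)$, $F_4(2^f)$ and $G_2(3^f)$, and equals $\Aut(S)$ otherwise. There is a homomorphism $\pi\colon\Aut_1(S)\to\mathbb{Z}/f\mathbb{Z}$ which sends the field automorphism $x\mapsto x^p$ to $1$ and is trivial on the inner, diagonal and graph automorphisms. Twisting the module by $\alpha\in\Aut_1(S)$ translates $I$ by $\pi(\alpha)$.

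Let $p^j$ be the $p$-part of $|\pi(A\cap\Aut_1(S))|$. Since $A$ fixes the module, $|I|\ge p^j$, and so $n\ge2^{p^j}$. By \eqref{aut} we have $c\le j+v_p(6)$. If $p\le3$, then $n\ge2(j+1)\ge\delta c$. If $p\ge5$, then $n\ge(p-1)j\ge\delta c$. Now apply Lemma~\ref{M}(b).
\end{proof}

For the other characteristics we need the bounds of Landazuri and Seitz~\cite{LS}, in the form of~\cite[Theorem~5.3.9 and Table~5.3.A]{KL}. If $\ell\ne p$ and $S$ is not in the last column of Table~\ref{LStable}, then $n\ge R(S)$, where $R(S)$ is given in the third column. We have weakened some entries in order to merge rows.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|p{3.3cm}}
$S$ & $k$ & $R(S)$ & Groups set aside\\ \hline
$L_2(s)$ & $1$ & $(s-1)/\gcd(2,s-1)$ & $s\le27$\\
$L_{k+1}(s)$ & $\ge2$ & $s^k-1$ & $L_3(3)$, $L_3(4)$,\newline $L_m(2)$ for $m\le7$\\
$U_{k+1}(s)$ & $\ge2$ & $(s^{k+1}-s)/(s+1)$ & $U_3(3)$, $U_3(4)$, $U_4(3)$,\newline $U_m(2)$ for $4\le m\le9$\\
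$\PSp_{2k}(s)$, $s$ odd & $\ge2$ & $(s^k-1)/2$ & $\PSp_4(3)$, $\PSp_4(5)$,\newline $\PSp_6(3)$, $\PSp_8(3)$\\
$\Sp_{2k}(s)$, $s$ even & $\ge2$ & $s^{k-1}(s^{k-1}-1)(s-1)/2$ & $\Sp_6(2)$, $\Sp_8(2)$\\
$\Omega_{2k+1}(s)$, $s$ odd & $\ge3$ & $s^{k-1}(s^{k-1}-1)$; $27$ for $\Omega_7(3)$ & \\
$\mathrm{P}\Omega^\pm_{2k}(s)$ & $\ge4$ & $(s^{k-1}+1)(s^{k-2}-1)$ & $\Omega_8^+(2)$, $\Omega_8^-(2)$\\
$G_2(s)$ & $2$ & $s(s^2-1)$; $14$ for $G_2(3)$ & $G_2(4)$\\
${}^3D_4(s)$ & $4$ & $s^3(s^2-1)$ & ${}^3D_4(2)$\\
$F_4(s)$ & $4$ & $s^6(s^2-1)$; $44$ for $F_4(2)$ & \\
$E_k(s)$, ${}^2E_6(s)$ & $6,7,8$ & $s^9(s^2-1)$ & \\
$\mathrm{Sz}(s)$ & $2$ & $(s-1)\sqrt{s/2}$ & $\mathrm{Sz}(8)$\\
${}^2G_2(s)$ & $2$ & $s(s-1)$ & \\
${}^2F_4(s)$ & $4$ & $s^4(s-1)\sqrt{s/2}$ &
\end{tabular}
\medskip
\caption{Lower bounds for cross-characteristic degrees}\label{LStable}
\end{table}

\begin{lemma}\label{one}
If $S\notin\Lie(p)$ and $c=1$, then $M_q(n)\ge1$.
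\end{lemma}

\begin{proof}
By Lemma~\ref{M}(b) we may assume that $n<\delta$. Thus $p\ge5$ and $n\le p-2$.

If $p$ does not divide $|S|$, then it divides $|\Out(S)|$. So $S$ is of Lie type, and $p$ divides $f$ by \eqref{aut}. Then $s\ge2^p\ge32$, and Table~\ref{LStable} gives $n\ge(s-1)/2\ge p$, a contradiction.

Hence $p$ divides $|S|$. We apply the theorem of Blau and Zhang~\cite{BZ}, as stated in~\cite[Theorem~2.1]{GHT}. For a quasisimple group $L$ with $S\notin\Lie(p)$ and $n\le p-2$, it leaves three possibilities:
\begin{itemize}
\item $(L,p,n)$ is $(2.\Alt(7),7,4)$ or $(J_1,11,7)$;
\item $p\ge7$ and $n=p-2$;
\item $p=5$, $n=3$, and $L$ is $3.\Alt(6)$ or $3.\Alt(7)$.
\end{itemize}
In the last case $3$ divides $q-1$, so $q$ is a square. In every case $\B_q$ contains a pair $(d,1)$ with $d\le n$.
\end{proof}

\begin{lemma}\label{alternating}
If $S=\Alt(m)\notin\Lie(p)$ and $c\ge2$, then $c\le M_q(n)$.
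\end{lemma}

\begin{proof}
Let $m\le8$. Then either $p=3$ and $m\in\{7,8\}$, or $p=2$ and $m=7$. In both cases $n\ge4$. If $p=3$, then $c=2\le M_q(4)$. If $p=2$, then $c\le4\le M_q(6)$, so we may assume that $n<6$. Then the module is one of the two $4$-dimensional modules of $\Alt(7)$. These are interchanged by $\Sym(7)$, so $c=3\le M_q(4)$.

Let $m\ge9$. Then $c\le v_p(m!)$, and $n\ge m-2$ by~\cite[Proposition~5.3.7]{KL}. If $p$ is odd, put $t=\lfloor m/p\rfloor$. We have $2\le c\le t+v_p(t!)$, so $t\ge2$. Hence $n\ge pt-2\ge\delta t$, and Lemma~\ref{M}(b) applies.

Let $p=2$. If $m=9$, then $n\ge8$ and $c\le7$. For $m\ge10$ it suffices to prove that $v_2(m!)\le M_2(m-2)$, and for this we may take $m$ even. For $m=10,12,14,16$ the left side is $8,10,11,15$, and we use \eqref{values}. If $m\ge18$ is not a power of $2$, then $v_2(m!)\le m-2$, and we use \eqref{even}. If $m\ge32$ is a power of $2$, then
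\[
v_2(m!)=15+(m-16)\le M_2(14)+M_2(m-16)\le M_2(m-2).\qedhere
\]
\end{proof}

\begin{lemma}\label{cross}
Suppose that $S\notin\Lie(p)$ belongs to a family in Table~\ref{LStable} and is not in the last column. If $c\ge2$, then $n\ge\delta c$, and so $c\le M_q(n)$.
\end{lemma}

\begin{proof}
A Sylow $p$-subgroup of $\Inndiag(S)$ normalizes a maximal torus of the algebraic group which is stable under the defining endomorphism~\cite[II.5.19]{SS}. The fixed points of such a torus form a group of order at most $X=(s+1)^k$. By \eqref{aut}, we obtain integers $a,b\ge0$ with
\[
c\le a+b,\qquad p^a\le X,\qquad b=v_p(|W|gf).
\]

We have $(p-1)v_p(|W|g)\le2k-1$. Indeed, $|W|g$ is $2$ for type $A_1$ and $2(k+1)!$ for the other groups of type $A_k$. For types $B_k$, $C_k$ and $D_k$, the $\ell'$-part of $|W|g$ divides $2^kk!$, or $3\cdot2^44!$ for type $D_4$. In these cases the inequality follows from $(p-1)v_p(x!)\le x-1$. For types $G_2,F_4,E_6,E_7,E_8$, the left side is at most $3,7,8,10,14$ respectively. Since also $(p-1)v_p(f)\le f-1$, we get
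\[
(p-1)b\le2k+f-2.
\]

We claim that
\begin{equation}\label{toral}
\delta c\le2(s+1)^{k/2}+4k+2f-4.
\end{equation}
Let $p$ be odd. If $a\le1$, then $b\ge1$, so $c\le2b$ and \eqref{toral} holds. If $a\ge2$, then Bernoulli's inequality gives $(p-1)a\le2p^{a/2}\le2\sqrt X$, and \eqref{toral} holds again. Let $p=2$. Then $2^a\le X$ implies $a\le\sqrt X$, unless $a=3$ and $X=8$. The exception would force $S=L_2(7)$, which is excluded. Thus $2c\le2\sqrt X+2b$, and the claim is proved.

An elementary comparison in each row of Table~\ref{LStable} shows that $R(S)$ is at least the right side of \eqref{toral} for every group not in the last column. The closest cases are listed below, with the right side rounded up.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccc}
S&L_2(29)&L_4(3)&L_8(2)&U_3(5)&U_{10}(2)&\Sp_4(4)&\PSp_4(7)&\Omega_7(3)&G_2(3)\\ \hline
\lfloor R(S)\rfloor&14&26&127&20&340&18&24&27&14\\
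\eqref{toral}&13&26&120&18&315&18&22&26&14
\end{array}
\]
Hence $n\ge\delta c$, and Lemma~\ref{M}(b) applies.
\end{proof}

Only finitely many simple groups remain.

\begin{lemma}\label{small}
Suppose that $S\notin\Lie(p)$ is a sporadic group, the Tits group, or a group in the last column of Table~\ref{LStable}. If $c\ge2$, then $c\le M_q(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{alternating} we may assume that $S$ is not alternating. If $S$ is one of $HN$, $Ly$, $Th$, $Fi_{23}$, $J_4$, $Fi_{24}'$, $B$, $M$, then $n\ge110$ by~\cite{Jansen}, while $\delta c\le92$.

For the other groups, let $N(S)$ be the product of the $p$-parts of $|\Aut(S)|$ over all primes $p$ such that $p^2$ divides $|\Aut(S)|$ and $S\notin\Lie(p)$. We have $N(S)=1$ for $L_2(7)\cong L_3(2)$, $L_2(8)$, $L_2(16)$, $U_3(3)$, $U_4(2)\cong\PSp_4(3)$ and $\mathrm{Sz}(8)$, so these groups do not occur. For the rest, Table~\ref{smalltable} gives $N(S)$ and a lower bound $R$ for $n$, taken from~\cite[Table~5.3.A]{KL}, \cite{ABC} and~\cite{Jansen}.

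\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lrl|lrl|lrl}
$S$&$R$&$N(S)$&$S$&$R$&$N(S)$&$S$&$R$&$N(S)$\\ \hline
$L_2(11)$&5&$2^3$&$U_7(2)$&42&$3^8$&$M_{23}$&11&$2^73^2$\\
$L_2(13)$&6&$2^3$&$U_8(2)$&85&$3^95^2$&$M_{24}$&11&$2^{10}3^3$\\
$L_2(17)$&8&$2^53^2$&$U_9(2)$&170&$3^{12}5^2$&$J_1$&7&$2^3$\\
$L_2(19)$&9&$2^33^2$&$\PSp_4(5)$&12&$2^73^2$&$J_2$&6&$\underline{2^8}\,3^35^2$\\
$L_2(23)$&11&$2^4$&$\PSp_6(3)$&13&$2^{10}$&$J_3$&9&$2^83^5$\\
$L_2(25)$&12&$2^5$&$\PSp_8(3)$&40&$2^{15}5^2$&$HS$&20&$2^{10}3^25^3$\\
$L_2(27)$&13&$2^3$&$\Sp_6(2)$&7&$3^4$&$McL$&21&$2^83^65^3$\\
$L_3(3)$&8&$2^5$&$\Sp_8(2)$&28&$3^55^2$&$Suz$&12&$\underline{2^{14}}\,3^75^2$\\
$L_3(4)$&4&$\underline{3^3}$&$\Omega_8^+(2)$&8&$\underline{3^6}\,5^2$&$He$&50&$2^{11}3^35^27^3$\\
$L_5(2)$&15&$3^2$&$\Omega_8^-(2)$&27&$3^4$&$Ru$&28&$2^{14}3^35^3$\\
$L_6(2)$&31&$3^47^2$&$G_2(4)$&12&$3^35^2$&$O'N$&45&$2^{10}3^47^3$\\
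$L_7(2)$&63&$3^47^2$&${}^3D_4(2)$&24&$3^57^2$&$Co_3$&22&$2^{10}3^75^3$\\
$U_3(4)$&12&$5^2$&${}^2F_4(2)'$&26&$3^35^2$&$Co_2$&22&$2^{18}3^65^3$\\
$U_4(3)$&6&$\underline{2^{10}}$&$M_{11}$&5&$\underline{2^4}\,3^2$&$Co_1$&24&$2^{21}3^95^47^2$\\
$U_5(2)$&10&$3^5$&$M_{12}$&6&$\underline{2^7}\,3^3$&$Fi_{22}$&27&$2^{18}3^95^2$\\
$U_6(2)$&21&$3^7$&$M_{22}$&6&$\underline{2^8}\,3^2$&&&
\end{tabular}
\medskip
\caption{The remaining simple groups}\label{smalltable}
\end{table}

Consider a prime power $p^v$ in the table which is not underlined. For $p=2$ we have $v\le M_2(R)$ by \eqref{values} and \eqref{even}. For $p=3$ we have $v\le M_3(R)$ by \eqref{values} or because $2v\le R$. For $p=5$ and $p=7$ we have $4v\le R$, except for $J_2$, where $v=2\le M_5(6)$. As $\B_5$ and $\B_7$ contain $(4,1)$, in all these cases $c\le v\le M_p(R)\le M_q(n)$. We turn to the underlined entries.

Let $p=3$ and let $S$ be $L_3(4)$ or $\Omega_8^+(2)$. If $3$ does not divide $|A:S|$, then $c=2\le M_q(4)$ or $c=5\le M_q(8)$ respectively. Suppose that $3$ divides $|A:S|$. An outer automorphism of order $3$ acts without nontrivial fixed points on the $3'$-part of the Schur multiplier, which is $4^2$ or $2^2$. Since $A$ centralizes $Z(L)$, it follows that $L=S$. Then $n\ge15$ or $n\ge28$ respectively, so $n\ge2c$.

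Let $p=2$. If $S$ is $M_{11}$ or $M_{12}$, then $n\ge10$ in this characteristic, and $c\le7$.

Let $S$ be $M_{22}$, $J_2$ or $Suz$. If $q$ is a square, then $M_q(6)\ge8$ and $M_q(12)\ge16$, which suffices. If $q$ is not a square, then $q-1$ is prime to $6$, so $L=S$. Then $n\ge10$ for $M_{22}$, and $n\ge110$ for $Suz$. For $J_2$ we have $n\ge36$, because its $6$-dimensional modules can only be written over fields containing $\F_4$. In each case $c\le M_2(n)$.

Finally, let $S=U_4(3)$. If $L=S$, then $n\ge20$, while $c\le10$. Otherwise $|Z(L)|=3$ and $q$ is a square. The group $\Out(S)\cong D_8$ acts faithfully on the $3$-part $3^2$ of the multiplier, so the stabilizer of a nontrivial character of $3^2$ has order $2$. Hence $|A:S|\le2$ and $c\le8\le M_q(6)\le M_q(n)$.
\end{proof}

By the classification of finite simple groups, Lemmas~\ref{defining}--\ref{small} cover every case with $c\ge1$. We have proved the following.

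\begin{proposition}\label{simple}
If $G\le\GL_n(q)$ has an absolutely irreducible quasisimple normal subgroup, then $c_p(G)\le M_q(n)$.
\end{proposition}

\section{Arbitrary composition factors}

The invariant $c_p$ is additive in extensions. In particular, $c_p(N)\le c_p(G)$ for $N\trianglelefteq G$. If $K_1,\dots,K_t$ are normal subgroups of $G$ with intersection $K$, then
\begin{equation}\label{subdirect}
c_p(G/K)\le\sum_{i=1}^t c_p(G/K_i).
\end{equation}
This holds because $(K_1\cap\dots\cap K_{i-1})/(K_1\cap\dots\cap K_i)$ is isomorphic to a normal subgroup of $G/K_i$.

A completely reducible subgroup of $\GL_n(q)$ has no nontrivial normal $p$-subgroup, and it is convenient to assume only this. The reduction below is of the kind used in~\cite{GMP} and~\cite{MSk}. Lemma~\ref{M} allows us to carry it out with no loss at any step.

\begin{proposition}\label{upper}
If $H\le\GL_n(q)$ and $O_p(H)=1$, then $c_p(H)\le M_q(n)$.
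\end{proposition}

\begin{proof}
Fix $p$, and choose a counterexample with $n$ as small as possible, over all powers $q$ of $p$. Clearly $n\ge2$. Put $V=\F_q^n$, and let $Z$ be the group of scalars in $H$. Every normal subgroup $N$ of $H$ has $O_p(N)=1$.

\smallskip
\noindent\textbf{Step 1: $H$ is irreducible.}
Let $W_1,\dots,W_t$ be the factors of a composition series of $V$, and let $K_i$ be the kernel of $H$ on $W_i$. The intersection of the $K_i$ is a normal $p$-subgroup, so it is trivial. If $t>1$, then \eqref{subdirect}, the choice of $n$ and Lemma~\ref{M}(a) give
\[
c_p(H)\le\sum_i M_q(\dim W_i)\le M_q(n),
\]
which is false.

\smallskip
\noindent\textbf{Step 2: $H$ is primitive.}
Suppose that $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_t$ into $t>1$ nonzero subspaces, and let $K$ be the kernel of this permutation action. Each $V_i$ has dimension $n/t$, and is a completely reducible $K$-module by Clifford's theorem. So $c_p(K)\le tM_q(n/t)$ by \eqref{subdirect} and the choice of $n$. Since $c_p(H/K)\le v_p(t!)$, Lemma~\ref{M}(c) gives $c_p(H)\le M_q(n)$, a contradiction.

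\smallskip
\noindent\textbf{Step 3: each normal subgroup of $H$ spans a full matrix algebra over $\F_q$.}
Let $N\trianglelefteq H$, and let $\mathcal{A}$ be the span of $N$ in $\End(V)$. By Step~2 the $N$-module $V$ is homogeneous, so $\mathcal{A}$ is simple. Its centre is a field $E$, of order $q^e$ say, which is normalized by $H$. The normal subgroup $C_H(E)$ lies in $\GL_{n/e}(q^e)$, and its index in $H$ divides $e$. If $e>1$, then the choice of $n$ and Lemma~\ref{M}(e) give
\[
c_p(H)\le M_{q^e}(n/e)+v_p(e)\le M_q(n).
\]
Hence $e=1$, and $\mathcal{A}\cong\mathrm{Mat}_m(\F_q)$ for some $m$.

\smallskip
\noindent\textbf{Step 4: each normal subgroup not contained in $Z$ is absolutely irreducible.}
Keep the notation of Step~3, and suppose that $1<m<n$. Write $V=U\otimes U'$, where $\mathcal{A}=\End(U)\otimes1$. The normal subgroup $C_H(N)$ lies in $1\otimes\GL(U')$, so $c_p(C_H(N))\le M_q(n/m)$.

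By the Skolem--Noether theorem, conjugation on $\mathcal{A}$ embeds $H/C_H(N)$ in $\PGL(U)$. The preimage of this subgroup in $\GL(U)$ contains $N$, so it is irreducible. Scalars do not contribute to $c_p$, and therefore $c_p(H/C_H(N))\le M_q(m)$. As $m+n/m\le n$, Lemma~\ref{M}(a) gives $c_p(H)\le M_q(n)$, a contradiction.

\smallskip
Since $H$ is irreducible and $n\ge2$, we have $H\ne Z$. Let $N/Z$ be a minimal normal subgroup of $H/Z$. By Step~4, $N$ spans $\End(V)$ and $C_H(N)=Z$.

\smallskip
\noindent\textbf{Step 5: $N/Z$ is nonabelian.}
Suppose that $N/Z$ is an elementary abelian $\ell$-group. Commutation defines a nondegenerate alternating form on $N/Z$, with values in the subgroup of order $\ell$ of $Z$. Hence $\ell$ divides $q-1$, and $|N/Z|=\ell^{2m}$ for some $m\ge1$. Representatives of the cosets of $Z$ in $N$ are eigenvectors for the conjugation action of $N$ on $\End(V)$, with distinct characters. They thus form a basis of $\End(V)$, and $n=\ell^m$.

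The group $H$ preserves the form. If $K$ is the kernel of its action on $N/Z$, then $K/Z$ embeds in $\mathrm{Hom}(N/Z,Z)$, so $K$ is a $p'$-group. By Lemma~\ref{symplectic},
\[
c_p(H)\le v_p(|\Sp_{2m}(\ell)|)\le M_q(n),
\]
a contradiction.

\smallskip
\noindent\textbf{Step 6: the final contradiction.}
Now $N=ZL_1\cdots L_t$, where the $L_i$ are commuting quasisimple groups which $H$ permutes transitively. Let $\mathcal{A}_i$ be the span of $L_i$ in $\End(V)$. It is semisimple by Clifford's theorem. The algebras $\mathcal{A}_i$ commute with each other and generate $\End(V)$, so each has centre $\F_q$. Hence $\mathcal{A}_i\cong\mathrm{Mat}_m(\F_q)$ for some $m\ge2$ independent of $i$. The natural surjection $\mathcal{A}_1\otimes\dots\otimes\mathcal{A}_t\to\End(V)$ is then an isomorphism, and $n=m^t$.

Let $K$ be the intersection of the groups $N_H(L_i)$. Conjugation on $\mathcal{A}_i$ embeds $K/C_K(L_i)$ in $\PGL_m(q)$. The preimage of this subgroup in $\GL_m(q)$ has $L_i$ as an absolutely irreducible normal subgroup. So $c_p(K/C_K(L_i))\le M_q(m)$ by Proposition~\ref{simple}. The groups $C_K(L_i)$ intersect in $Z$, and $H/K\le\Sym(t)$. By \eqref{subdirect} and Lemma~\ref{M}(c),
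\[
c_p(H)\le tM_q(m)+v_p(t!)\le M_q(tm)\le M_q(m^t)=M_q(n).
\]
This contradicts the choice of $H$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality follows from Proposition~\ref{upper}, so it remains to construct examples.

For each $(d,a)\in\B_q$, the corresponding group $X_d$ in Table~\ref{blocks} is an absolutely irreducible subgroup of $\GL_d(q)$. For the symmetric groups and for $\Alt(p)$ we take the fully deleted permutation module. For $\mathrm{SL}_2(3)$ and $\mathrm{SU}_3(2)$ we take the natural module. The group $2^{1+4}_-{:}5\le\GL_4(5)$ appears in~\cite[Section~3]{GGLV}. The other groups come from the well-known embeddings (see~\cite{Atlas,ABC})
\begin{gather*}
3_1.U_4(3).2_2\le\mathrm{SU}_6(2),\qquad 2.J_2\le\Sp_6(5),\qquad 3.\Alt(7)\le\mathrm{SU}_3(5),\\
2.\Alt(7)\le\Sp_4(7),\qquad J_1\le\GL_7(11).
\end{gather*}
None of these groups has a composition factor in $\Lie(p)$, and $c_p(X_d)=v_p(|X_d|)=a$.

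As in~\cite{GGLV}, we now form wreath products. Let $P_m$ be a Sylow $p$-subgroup of $\Sym(m)$, and let $X_d\wr P_m$ act on the sum of $m$ copies of $\F_q^d$. These copies are pairwise nonisomorphic irreducible modules for the base group. Their sum over any orbit of $P_m$ is therefore irreducible, and $X_d\wr P_m$ is completely reducible. Also
\[
c_p(X_d\wr P_m)=am+v_p(m!).
\]
Choose a tuple $(m_d)$ which attains $M_q(n)$. Let $H$ be the direct product of the groups $X_d\wr P_{m_d}$, acting trivially on a further summand of dimension $n-\sum dm_d$. Then $H$ is completely reducible and $c_p(H)=M_q(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
Table~\ref{blocks} shows that
\[
\varepsilon_q=\max_{(d,a)\in\B_q}\frac{(p-1)a+1}{d}\ge1,\qquad C_q=\max_{(d,a)\in\B_q}\frac{(p-1)a}{d-1}\ge1.
\]
For $(d,a)\in\B_q$ and $m\ge1$, Legendre's formula gives
\[
(p-1)\bigl(am+v_p(m!)\bigr)\le(p-1)am+m-1\le\min\{\varepsilon_q dm-1,\ C_q(dm-1)\}.
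\]
Summing over the positive entries of an optimal tuple, we obtain
\[
(p-1)M_q(n)\le\min\{\varepsilon_q n-1,\ C_q(n-1)\}.
\]
This also holds when $M_q(n)=0$. If $n_1,\dots,n_r$ are the dimensions of the irreducible summands, then $c_p(H)\le\sum_iM_q(n_i)$ by \eqref{subdirect} and Theorem~\ref{main}. Both bounds follow.

If $(d,a)$ attains the maximum defining $\varepsilon_q$, then the direct product of $r$ copies of the irreducible group $X_d\wr P_{p^j}$ attains the first bound, for every $j\ge0$. If $(d,a)$ attains the maximum defining $C_q$, then the direct product of $r$ copies of $X_d$ attains the second. Finally, the largest value of $C_q$ is $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{diam}]
We argue as in~\cite{MSk}. The diameter is at most $(p-1)n$ by~\cite[Proposition~3.2]{MS}. Since $H$ is an irreducible subgroup of $\GL_n(p)$, Corollary~\ref{linear} gives $p-1\le C_p(n-1)/c_p(H)$.
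\end{proof}

\begin{remark}\label{convention}
Suppose that $\Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ are removed from $\Lie(2)$, and ${}^2G_2(3)'$ from $\Lie(3)$, so that they contribute to $c_p$. Then Theorem~\ref{main} holds once the pairs $(4,4)$ and $(6,6)$ are added to $\B_q$ for every even $q$. These pairs are realized by $\Sp_4(2)$ and $G_2(2)$.

Lemma~\ref{M} is unaffected, as $M_2(8)\ge5$ and $M_2(12)\ge7$. The only other change is that Proposition~\ref{simple} must be checked again for the four groups.
\begin{itemize}
\item For ${}^2G_2(3)'$ we have $c\le3$ and $n\ge7$.
\item For $G_2(2)'$ we have $c\le6$ and $n\ge6$.
\item For ${}^2F_4(2)'$ we have $c\le12$ and $n\ge26$.
\item For $\Sp_4(2)'$ we have $c\le5$ and $n\in\{3,4,8,9\}$. If $n=3$, then $q$ is a square and $A=S$, so $c=3$. If $n=4$, then $A\le\Sp_4(2)$, so $c\le4$.
\end{itemize}
In each case $c\le M_q(n)$. The constants in Table~\ref{blocks} change only when $q$ is an odd power of $2$, where they become $\varepsilon_q=5/4$ and $C_q=4/3$. Thus $2$ is the best constant in \eqref{old} under either convention.
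\end{remark}

\end{document}
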